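\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{THM}{Theorem}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defin}{Definition}

\newcommand{\epf}{\operatorname{epf}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\m}{\mathfrak{m}}

\title{A Short Proof of Colon-Capturing in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

In \cite{H2}, Heitmann settled the three-dimensional case of the
direct summand conjecture by means of the following theorem.

\begin{THM}[Heitmann]
Let $R$ be an integrally closed semi-local Noetherian domain whose
Jacobson radical contains the prime integer $p \neq 0$, and let
$p,x,y$ be parameters in $R$.
Suppose that $p$ has a $(p-1)$st root in $R$ and that $p^N$, $x$ and
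$y$ annihilate $H_1(p^m,x^m,y^m;R)$ for all $m \geq 1$.
If $z \in R$ and $p^Nz \in (x,y)R$, then for each rational $e>0$ the
element $p^ez$ lies in $(x,y)S$ for some module-finite extension $S$
of $R$.
In particular, $z$ belongs to the full extended plus closure of
$(x,y)R$.
\end{THM}

This is Theorem 2.7 of \cite{H2}, called Theorem 3.7 in the
introduction there.
Its proof is elementary but intricate.
A polynomial is built by a recursion in which the earlier
coefficients, and even the intended degree, are repeatedly revised,
and each revision is checked against the exact power of $p$ in a
product of binomial coefficients.
Roberts \cite{R} explained the recursion as repeated integration.
His account retains the revisions and the binomial calculations.

Much more is now known.
Hochster \cite{Ho2} used the theorem to construct big Cohen--Macaulay
algebras in dimension three, and Heitmann \cite{H3} strengthened it.
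Andr\'e \cite{A} proved the direct summand conjecture in all
dimensions with perfectoid methods, and shorter proofs of that kind
were given by Bhatt \cite{B1} and Ma \cite{M}.
Heitmann and Ma \cite{HM} obtained colon-capturing for the extended
plus closure in complete local domains with $F$-finite residue field,
using Andr\'e's perfectoid Abhyankar lemma.
For excellent rings, Bhatt \cite{B2} removed the factor $p^e$
altogether, using prismatic cohomology and a $p$-adic Riemann--Hilbert
functor.

In this article we give a short proof of Heitmann's theorem, under
slightly weaker hypotheses (Theorem \ref{thm:main}).
It uses only Taylor's formula, the basic properties of integrally
closed Noetherian domains, and a count of the multiples of $p^k$ among
consecutive integers.
The plan of adjoining a root of a polynomial with controlled Taylor
coefficients is Heitmann's \cite{H1,H2}, and the view of the
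construction as integration is Roberts's \cite{R}.
What is new is to place the polynomials of all degrees in a single
module $P$, on which the operator $D = p^{-1/(p-1)}\,d/dT$ acts with
finitely generated cokernel.
This one fact replaces the recursion, together with its digit-sum
function $\tau$ and its binomial identities.
The degree is chosen once, at the end.
For completeness, we also deduce the direct summand theorem in
dimension three.

\section{Preliminaries}

Throughout, $p$ is a prime integer and $R$ is an integrally closed
Noetherian domain containing $\mathbb{Z}_{(p)}$.
We fix nonzero elements $x,y \in R$ such that no height one prime of
$R$ contains both $p$ and $y$.
These conditions hold in Heitmann's theorem, since integers prime to
$p$ are units there and the parameters $p,y$ generate an ideal of
height two.

We work inside an algebraic closure $\Omega$ of the quotient field of
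$R$, and $R^+$ is the integral closure of $R$ in $\Omega$.
For $0 \neq c \in R$ we write $R_c = R[c^{-1}]$; note that
$\mathbb{Q} \subset R_p$.
For a rational number $e = j/q>0$, the symbol $p^e$ denotes any fixed
$q$th root of $p^j$ in $\Omega$.
Koszul homology is denoted by $H_1$, and the $p$-adic valuation on
$\mathbb{Q}$ by $\nu$.

\begin{defin}
An element $z \in R$ is in the full extended plus closure $I^{\epf}$
of an ideal $I$ if, for some nonzero $c \in R$, we have
$c^{1/n}z \in (I,p^n)R^+$ for all $n \geq 1$.
\end{defin}

We need two elementary lemmas.

\begin{lem} \label{lem:normal}
\begin{itemize}
\item[(a)] $R_p \cap R_y = R$, and an element of $\Omega$ which is
  integral over both $R_p$ and $R_y$ is integral over $R$.
\item[(b)] If $p^N\xi$ and $y^N\xi$ both lie in $R_p+R_y$, then
  $\xi \in R_p + R_y + (py)^{-N}R$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The ring $R$ is the intersection of its localizations at height
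one primes, and each of these contains $R_p$ or $R_y$.
This gives the equality.
Since $R_p$ and $R_y$ are integrally closed, the minimal polynomial of
an element integral over both has coefficients in $R_p \cap R_y$.

(b) Write $p^N\xi = c+d$ and $y^N\xi = c'+d'$ with $c,c' \in R_p$ and
$d,d' \in R_y$.
Then $r = y^Nd - p^Nd' = p^Nc' - y^Nc$ lies in $R_y \cap R_p = R$, and
$\xi = c/p^N + d'/y^N + r/(py)^N$.
\end{proof}

\begin{lem} \label{lem:count}
Let $K,C \geq 0$ be integers and let $n = p^{K+C}$.
For $1 \leq i \leq n$,
$$
\nu\Big(\frac{n!}{(n-i)!}\Big) \ \geq\ C + \frac{i}{p-1} - \frac{i}{p^K}\ .
$$
\end{lem}

\begin{proof}
For $1 \leq k \leq K+C$, exactly $\lceil i/p^k \rceil$ of the factors
$n, n-1, \ldots, n-i+1$ are divisible by $p^k$, because $n$ is.
Bound this number below by $i/p^k$ when $k \leq K$ and by $1$ when
$k>K$.
Summing over $k$ gives at least $C + i(1-p^{-K})/(p-1)$.
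\end{proof}

\section{Main Results}

From now through (\ref{thm:main}) we assume that
\begin{itemize}
\item[(i)] $\sigma^{p-1} = p$ for some $\sigma \in R$;
\item[(ii)] there is an integer $N$ such that $p^N$ and $y^N$
  annihilate $H_1(p^m,x^m,y^m;R)$ for all $m \geq 1$.
\end{itemize}
We also fix $z \in R$ with $z = ax+by$ for some $a,b \in R_p$, and we
put $\alpha = a/y$.

For every $t \in \Omega$ we have $z = (a-ty)x + (b+tx)y$.
The new coefficients are integral over $R_p$ if $t$ is, and they are
integral over $R_y$ if $t-\alpha$ is.
So we look for $t$ among the roots of polynomials over $R_p$ whose
Taylor coefficients at $\alpha$ are under control.

Set
$$
D = \frac{1}{\sigma}\,\frac{d}{dT} \qquad \text{and} \qquad
E_n(T) = \frac{\sigma^nT^n}{n!} \quad (n \geq 0)\ .
$$
Then $DE_{n+1} = E_n$.
Moreover $E_n \in R[T]$, since
$\nu(n!) = \sum_{k \geq 1} \lfloor n/p^k \rfloor \leq n/(p-1)$.
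Taylor's formula reads
\begin{equation} \label{eq:taylor}
f(T) = \sum_{i \geq 0} (D^if)(\alpha)\, E_i(T-\alpha)\ . \tag{$*$}
\end{equation}
The polynomials we use are the members of the $R$-module
$$
P = \big\{ f \in R_p[T] \ \big|\ (D^if)(\alpha) \in R_y
\text{ for all } i \geq 0 \big\}\ .
$$
Clearly $DP \subset P$.
The main point is that $D$ is nearly surjective on $P$.

\begin{lem} \label{lem:coker}
$P/DP$ is a finitely generated $R$-module.
\end{lem}

\begin{proof}
For $f \in P$, let $g \in R_p[T]$ be the polynomial with $Dg=f$ and
$g(0)=0$.
Sending $f$ to the class of $g(\alpha)$ defines an $R$-linear map
$$
\theta : P \longrightarrow R_{py}/(R_p+R_y)\ .
$$
If $\theta(f)=0$, then $g(\alpha)-c \in R_y$ for some $c \in R_p$.
In that case $g-c \in P$, and $f = D(g-c) \in DP$.
Thus $P/DP$ is a quotient of $\theta(P)$.
As $R$ is Noetherian, it is enough to show that $\theta(P)$ is
contained in a cyclic module.

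Let $f$ and $g$ be as above, and put $\beta = -b/x$, so that
$\beta-\alpha = -z/(xy)$.
By \eqref{eq:taylor},
$$
g(\beta)-g(\alpha) = \sum_{i \geq 1} (D^{i-1}f)(\alpha)\,
E_i\Big(\frac{-z}{xy}\Big) \ \in\ R_{xy}\ .
$$
Also $g(\alpha) \in R_{py}$ and $g(\beta) \in R_{px}$.
So for large $m$ the elements
$$
r_1 = (xy)^m\big(g(\beta)-g(\alpha)\big), \qquad
r_2 = (py)^m g(\alpha), \qquad r_3 = -(px)^m g(\beta)
$$
lie in $R$, and they satisfy $r_1p^m + r_2x^m + r_3y^m = 0$.
That is, $(r_1,r_2,r_3)$ is a Koszul cycle on $p^m,x^m,y^m$.
The middle entry of any Koszul boundary lies in $(p^m,y^m)R$, so (ii)
shows that $p^Nr_2$ and $y^Nr_2$ lie in this ideal.
Dividing by $(py)^m$, we find that $p^Ng(\alpha)$ and $y^Ng(\alpha)$
lie in $R_p+R_y$.
By (\ref{lem:normal})(b), $\theta(f)$ is an $R$-multiple of the class
of $(py)^{-N}$.
\end{proof}

\begin{lem} \label{lem:lead}
There is an integer $C \geq 0$ such that, for every $n \geq 0$, the
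module $P$ contains a polynomial with leading term $p^CE_n$.
\end{lem}

\begin{proof}
By (\ref{lem:coker}), there is an $n_0$ such that $P/DP$ is generated
by polynomials of degree less than $n_0$.
The finitely many elements $E_0(\alpha), \ldots, E_{n_0}(\alpha)$ lie
in $R_{py}$, so some $p^C$ multiplies all of them into $R_y$.
Then $p^CE_n \in P$ for $n \leq n_0$.
Now suppose that $n \geq n_0$ and that $f \in P$ has leading term
$p^CE_n$.
Write $f = Dg+h$ with $g,h \in P$ and $\deg h < n_0$.
Then $Dg$ has leading term $p^CE_n$, and so $g$ has leading term
$p^CE_{n+1}$.
\end{proof}

Since $C$ does not depend on $n$, we can absorb the factor $p^C$ by
taking $n$ highly divisible by $p$.
This gives the main result, which contains Heitmann's theorem.

\begin{thm} \label{thm:main}
Let $R$ be an integrally closed Noetherian domain containing
$\mathbb{Z}_{(p)}$, and let $x,y$ be nonzero elements of $R$ such that
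no height one prime contains both $p$ and $y$.
Assume {\rm (i)} and {\rm (ii)}, and let $z \in R \cap (x,y)R_p$.
Then for each rational $e>0$ there is a module-finite extension domain
$S$ of $R$ such that $p^ez \in (x,y)S$.
In particular, $z \in \big((x,y)R\big)^{\epf}$.
\end{thm}

\begin{proof}
Take $C$ from (\ref{lem:lead}), choose $K \geq 0$ with $p^{-K} \leq e$,
and let $n = p^{K+C}$.
Pick $f \in P$ with leading term $p^CE_n$, and let $t \in \Omega$ be a
root of $f$.
The leading coefficient of $f$ is a unit of $R_p$, so $t$ is integral
over $R_p$.

Let $u = p^e(t-\alpha)$ and $c_i = (D^{n-i}f)(\alpha) \in R_y$, so that
$c_0 = p^C$.
Put $T=t$ in \eqref{eq:taylor} and multiply by
$n!\,(p^e)^n/(p^C\sigma^n)$ to obtain
$$
u^n + \sum_{i=1}^n \lambda_i c_i u^{n-i} = 0, \qquad \text{where} \quad
\lambda_i = \frac{n!}{(n-i)!} \cdot \frac{(p^e)^i}{p^C\sigma^i}\ .
$$
Each $\lambda_i$ has a positive power which is a rational number, and
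by (\ref{lem:count}) that power lies in $\mathbb{Z}_{(p)}$.
So the $\lambda_i$ are integral over $R$, and $u$ is integral over
$R_y$.

Now set
$$
w = p^e(a-ty) = -yu, \qquad v = p^e(b+tx) = xu + p^ez/y\ .
$$
The first expression in each case shows that $w$ and $v$ are integral
over $R_p$, and the second shows that they are integral over $R_y$.
By (\ref{lem:normal})(a), they are integral over $R$.
Since $p^ez = wx+vy$, we may take $S = R[p^e,w,v]$.
The last assertion follows with $c=p$.
\end{proof}

\begin{rmk}
The integer $C$ is independent of $e$, so for $e = p^{-K}$ it is enough
to adjoin $p^e$ and a root of one polynomial of degree $p^C/e$.
The factor $p^e$ pays for the term $i/p^K$ in (\ref{lem:count}).
The argument does not reach the case $e=0$, which for excellent rings
is covered by \cite{B2}.
\end{rmk}

The corollaries in \cite{H2} use only the statement of the theorem, so
their derivations are unchanged.
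Here is a direct route to the best known one.
The passage from colon-capturing to splitting is of a standard kind;
compare \cite[\S 3]{R}.

\begin{cor}
Let $(A,\m)$ be a regular local ring of dimension three and mixed
characteristic.
Then $IA^+ \cap A = I$ for every ideal $I$, and $A$ is a direct summand
of each of its module-finite extension rings.
\end{cor}

\begin{proof}
Extend the residue characteristic $p$ to a system of parameters
$p,x,y$ of $A$.
Let $R$ be the integral closure of $A$ in a finite extension of its
quotient field containing a $(p-1)$st root of $p$.
Such rings are module-finite over $A$, and their directed union is
$A^+$.
By going-down and normality, any two of $p,x,y$ form a regular
sequence on $R$, and $R$ satisfies Serre's condition $(S_2)$ as an
$A$-module.
So by the Auslander--Buchsbaum formula, $R$ is locally free over $A$
away from $\m$ and has a finite free resolution
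$0 \to F_1 \to F_0 \to R \to 0$.
Hence some $\m^N$ annihilates $\Ext^1_A(R,F_1)$.
Multiplication on $F_1$ by an element of $\m^N$ then extends to a map
$F_0 \to F_1$, so $\m^N$ annihilates $\Tor_1^A(R,M)$ for every $M$.
Taking $M = A/(p^m,x^m,y^m)$ gives (ii), and so (\ref{thm:main})
applies to $R$.

Call an $A^+$-module almost zero if $p^e$ annihilates it for all
rational $e>0$, and let $\Phi(M) = \Tor_1^A(A^+,M)$.
By (\ref{thm:main}), the module
$$
\Phi\big(A/(p,x,y)\big) \cong \big((x,y)A^+ :_{A^+} p\big)\big/(x,y)A^+
$$
is almost zero.
The functor $\Phi$ is left exact, because $\Tor_2^A(R,-)=0$ for each
$R$.
As $A/\m$ embeds in $A/(p,x,y)$, the module $\Phi(A/\m)$ is almost
zero.
By induction on length, so is $\Phi(M)$ for every $M$ of finite
length.

Suppose $c \in IA^+ \cap A$ and $c \notin I$.
By Krull's intersection theorem we may enlarge $I$ so that it is
$\m$-primary, and after replacing $c$ by a multiple we may assume
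$(I:c) = \m$.
In the exact sequence
$$
0 \longrightarrow A/\m \overset{c}{\longrightarrow} A/I
\longrightarrow A/(I,c) \longrightarrow 0\ ,
$$
multiplication by $c$ becomes zero on tensoring with $A^+$.
So $A^+/\m A^+$ is a quotient of $\Phi\big(A/(I,c)\big)$, and
$p^e \in \m A^+$ for all $e>0$.
But an extension to $A^+$ of the $\m$-adic order valuation is at least
$1$ on $\m A^+$ and is less than $1$ on $p^e$ for small $e$.
This contradiction proves the first assertion.

Finally, let $x_1,x_2,x_3$ generate $\m$.
By \cite[Theorem 1]{Ho1}, $A$ is a direct summand of a module-finite
extension $B$ if and only if
$(x_1x_2x_3)^k \notin (x_1^{k+1},x_2^{k+1},x_3^{k+1})B$ for all
$k \geq 0$.
This holds by the first assertion, since $B$ admits an $A$-algebra map
to $A^+$.
\end{proof}

Several smaller debts should be recorded.
The use of integrality over both $R_p$ and $R_y$ comes from
\cite[Lemma 1.8]{H2}.
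The idea behind (\ref{lem:lead}), that finitely many early
obstructions account for all later ones, is that of
\cite[Lemma 2.4]{H2}.
The passage between fractions and Koszul cycles in (\ref{lem:coker})
is the usual \v{C}ech description of local cohomology, which also
appears in \cite[Lemma 2]{R}.
The integrality of $\exp(\sigma T) = \sum_n E_n(T)$ is a classical fact
of $p$-adic analysis.

\end{document}
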